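\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Equi-positivity of Cantor-Moran measures]{A short proof of the equi-positivity criterion for Cantor-Moran measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral measure; Moran measure; Hadamard triple; Equi-positivity}
\subjclass[2020]{28A80, 42C05}

\begin{abstract}
Let $\{(p_n,\D_n,L_n)\}$ be Hadamard triples on $\R$ for which the sets $p_n^{-1}\D_n$ and the numbers $\#\D_n$ are uniformly bounded. Liu, Lu and Zhou determined when the rescaled tails of the associated Cantor-Moran measure have an equi-positive subsequence, and deduced that the measure then has an integer spectrum. We give a short, self-contained proof of their theorem. It rests on the finite Parseval identity, Lagrange interpolation and an induction on the size of a finite subset of the circle, and uses neither weak limits of the tails nor complex analysis. It also shows that the whole sequence of tails is equi-positive as soon as one subsequence is.
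\end{abstract}

\maketitle

\section{\bf Introduction}

A Borel probability measure $\mu$ on $\R$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$; the set $\Lambda$ is then a \emph{spectrum}. The subject began with Fuglede's conjecture \cite{Fug} relating spectra to tilings, which Tao \cite{Tao} disproved in high dimensions. Jorgensen and Pedersen \cite{JP} discovered that singular continuous measures can be spectral too. Their construction is based on the following notion.

\begin{defi}
Let $p\ge2$ be an integer and let $D,L\subset\Z$ be nonempty finite sets of the same size. Then $(p,D,L)$ is a \emph{Hadamard triple} if the matrix $(\#D)^{-1/2}\big[e^{2\pi i d\ell/p}\big]_{\ell\in L,\,d\in D}$ is unitary.
\end{defi}

The self-similar measure of a single Hadamard triple is spectral, by {\L}aba and Wang \cite{LW}; Dutkay, Haussermann and Lai \cite{DHL} extended this to all dimensions. Strichartz \cite{Str} allowed the triple to change at each step, which leads to Cantor-Moran measures. An, Fu and Lai studied these through the equi-positivity of their rescaled tails and obtained the following result.

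\begin{thmx}[\cite{AFL}]
If the Hadamard triples $(p_n,\D_n,L_n)$ satisfy $\D_n\subset\{0,\dots,p_n-1\}$ and $\liminf_n\#\D_n<\infty$, then their Cantor-Moran measure is spectral.
\end{thmx}

Larger digits were treated by Li, Miao and Wang \cite{LMW} and by Lu, Dong and Zhang \cite{LDZ}, for finitely many triples with $\gcd(\D_n-\D_n)=1$. Liu, Lu and Zhou \cite{LLZ} then characterized equi-positivity whenever $p_n^{-1}\D_n$ and $\#\D_n$ are bounded (Theorem \ref{main} below). Theirs is the only proof of the full statement that we know. It extracts a weak limit of the tails by diagonalization, analyzes the zeros of its Fourier transform with the argument principle and Wiener's theorem, and then transfers the information back to the tails. The transfer is the delicate part, because the arithmetic hypothesis need not survive in the limit.

Our purpose is to prove the theorem without passing to such a limit. There are two points.

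$\bullet$ The Fourier transform of a tail cannot be small at many separated points of $[0,1)$. This follows from the remainder formula for Lagrange interpolation (Lemma \ref{interp}).

$\bullet$ We prove a lower bound for every finite set of points, rather than for one point, by downward induction on the size of the set (Proposition \ref{key}). The induction step follows the set only until its first branching. Nothing is lost before that moment, however late it comes, and the branching itself is either harmless or one of finitely many possibilities.

Several ingredients come from earlier work. Counting the preimages at which a mask does not vanish is the method of \cite[Theorem 5.4]{DHL}, carried over to Moran measures in \cite{LMW,LLZ}. Averaging over preimages when $p_n$ is large comes from \cite[Theorem 5.4]{AFL} and \cite[Theorem 4.3]{LLZ}. The fact that only finitely many mask values matter is also used in \cite[Theorem 4.8]{LLZ}. Lemmas \ref{succ} and \ref{zero} are in substance in \cite{LLZ}, and the passage from equi-positivity to a spectrum is standard. All the facts we use from these papers are proved below.

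Section \ref{s2} fixes notation and states the theorem. Section \ref{s3} contains the arithmetic lemmas and the interpolation estimate. The theorem is proved in Section \ref{s4}. Section \ref{s5} gives the application to singular measures and an example.

\section{\bf Preliminaries and main result}\label{s2}

\subsection{\textit{Preliminaries}}
Write $\widehat\nu(\xi)=\int e^{2\pi i\xi t}\,d\nu(t)$, and let $\delta_A$ be the uniform probability measure on a finite set $A$. Throughout, $(p_n,\D_n,L_n)$, $n\ge1$, are Hadamard triples with $p_n\ge2$ and $0\in\D_n$. This is the normalization of \cite{LLZ}, except that we permit negative digits. Put
$$
N_n=\#\D_n,\qquad g_n=\gcd\D_n,\qquad m_n=\widehat{\delta_{\D_n}},\qquad P_n=p_1\cdots p_n,\quad P_0=1 .
$$
We assume that there are constants $C,N\ge1$ with
\begin{equation}\label{hyp}
|d|\le Cp_n\quad(d\in\D_n),\qquad N_n\le N\qquad\text{for all }n.
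\end{equation}
The \emph{rescaled tails} are
$$
\nu_n=\delta_{p_{n+1}^{-1}\D_{n+1}}*\delta_{(p_{n+1}p_{n+2})^{-1}\D_{n+2}}*\cdots,\qquad n\ge0,
$$
and $\mu=\nu_0$ is the \emph{Cantor-Moran measure}. Every $\nu_n$ is supported in $[-2C,2C]$. Hence, with $K=4\pi C$,
\begin{equation}\label{deriv}
|\widehat{\nu_n}^{(r)}(\xi)|\le K^r\qquad(\xi\in\R,\ r\ge0).
\end{equation}
We regard $m_n$ and
$$
G_n(x)=\sup_{k\in\Z}|\widehat{\nu_n}(x+k)|
$$
as functions on the group $\T=\R/\Z$, which we identify with $[0,1)$. Each $G_n$ is $K$-Lipschitz and $G_n(0)=1$. Since $\widehat{\nu_{n-1}}(p_n\xi)=m_n(\xi)\widehat{\nu_n}(\xi)$, putting $\xi=y+k$ and taking the supremum over $k\in\Z$ gives
\begin{equation}\label{rec}
G_{n-1}(p_ny)\ge|m_n(y)|\,G_n(y)\qquad(y\in\T).
\end{equation}

\begin{defi}[\cite{AFL}]
A family $\{\nu_n:n\in I\}$ is \emph{equi-positive} if there is $\varepsilon>0$ such that $G_n(x)>\varepsilon$ for all $n\in I$ and $x\in\T$.
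\end{defi}

\subsection{\textit{Spectrality of Cantor-Moran measures}}

\begin{defi}
A point $y\in\T$ is an \emph{$n$-successor} of $x\in\T$ if $p_ny=x$ and $m_n(y)\ne0$. The \emph{Double Points Condition Set} (DPCS) $T_{p_n,\D_n}$ of \cite{LLZ} is the set of points with at least two $n$-successors.
\end{defi}

\begin{thm}[Liu, Lu and Zhou {\cite[Theorem 2.1]{LLZ}}]\label{main}
Under \eqref{hyp}, the following are equivalent.
\begin{enumerate}
\item[(i)] Some subsequence of $\{\nu_n\}$ is equi-positive.
\item[(ii)] $\limsup_{n\to\infty}T_{p_n,\D_n}\supset(0,1)$.
\item[(iii)] Either $p_n>N_n$ for infinitely many $n$, or $\gcd\{g_j:j\ge n\}=1$ for every $n\ge1$.
\end{enumerate}
When they hold, $\mu$ is a spectral measure with a spectrum in $\Z$.
\end{thm}

We shall obtain (i) in the stronger form that the entire sequence $\{\nu_n\}_{n\ge0}$ is equi-positive.

\section{\bf DPCS and equi-positivity}\label{s3}

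\subsection{\textit{Description of the DPCS}}
Two digits congruent modulo $p_n$ would give two equal columns in a unitary matrix. So the digits in $\D_n$ are incongruent, and $N_n\le p_n$. Expanding the square and summing over the $p_n$ preimages of $x$, we get
\begin{equation}\label{pars}
\sum_{y\in\T:\ p_ny=x}|m_n(y)|^2=\frac{p_n}{N_n}\qquad(x\in\T).
\end{equation}
In particular every point has an $n$-successor.

\begin{lem}\label{succ}
A point $x\in\T$ has exactly one $n$-successor if and only if $p_n=N_n$ and $g_nx=0$. In that case the successor $y$ satisfies $m_n(y)=1$ and $g_ny=0$.
\end{lem}

\begin{proof}
If $y$ is the only successor, then \eqref{pars} gives $1\ge|m_n(y)|^2=p_n/N_n\ge1$. Thus $p_n=N_n$ and $|m_n(y)|=1$. As $0\in\D_n$, this forces $dy=0$ in $\T$ for all $d\in\D_n$. Hence $m_n(y)=1$, $g_ny=0$ and $g_nx=0$.

Conversely, let $p_n=N_n$ and $g_nx=0$. Some digit is congruent to $1$ modulo $p_n$, so $g_n$ and $p_n$ are coprime. Choose $u\in\Z$ with $up_n\equiv1\pmod{g_n}$. Then $y=ux$ satisfies $p_ny=x$ and $m_n(y)=1$, and \eqref{pars} leaves no room for another successor.
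\end{proof}

\subsection{\textit{The obstruction to equi-positivity}}

\begin{lem}\label{zero}
Let $q\ge1$, and suppose that $p_j=N_j$ and $q\mid g_j$ for all $j>n$. Then $\widehat{\nu_n}(a/q)=0$ for every nonzero integer $a$.
\end{lem}

\begin{proof}
Write $a=p_{n+1}\cdots p_{j-1}b$ with $j>n$, $b\in\Z$ and $p_j\nmid b$. The set $q^{-1}\D_j$ consists of $p_j$ integers that are incongruent modulo $p_j$. Therefore the factor $m_j(b/(qp_j))$ of $\widehat{\nu_n}(a/q)$ equals $p_j^{-1}\sum_{r=0}^{p_j-1}e^{2\pi i rb/p_j}=0$.
\end{proof}

\subsection{\textit{An interpolation estimate}}
Fix an integer $M\ge1$ with $K^M/M!\le\frac12$.

\begin{lem}\label{interp}
If $y_1,\dots,y_M\in[0,1)$ satisfy $|y_i-y_j|\ge\delta>0$ for $i\ne j$, then
$$
\max_iG_n(y_i)\ge\frac{\delta^{M-1}}{2M}\qquad\text{for all }n\ge0 .
$$
\end{lem}

\begin{proof}
Let $Q$ be the polynomial of degree less than $M$ that agrees with $f=\operatorname{Re}\widehat{\nu_n}$ at the $y_i$. The Lagrange remainder formula and \eqref{deriv} give $|f(0)-Q(0)|\le y_1\cdots y_MK^M/M!\le\frac12$. Since $f(0)=1$,
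$$
\frac12\le Q(0)=\sum_{i=1}^Mf(y_i)\prod_{j\ne i}\frac{y_j}{y_j-y_i}\le M\delta^{1-M}\max_iG_n(y_i).\qedhere
$$
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{s4}

\subsection{\textit{A step with large $p_n$}}

\begin{lem}\label{large}
There is $c_0>0$ such that $G_{n-1}\ge c_0$ on $\T$ whenever $p_n\ge2NM$.
\end{lem}

\begin{proof}
Fix $x\in[0,1)$. Call a preimage $y=(x+\ell)/p_n$, $0\le\ell<p_n$, \emph{heavy} if $|m_n(y)|^2\ge1/(2N)$. The sum in \eqref{pars} is at least $p_n/N$, and the other preimages contribute at most $p_n/(2N)$ to it. Since $|m_n|\le1$, at least $p_n/(2N)$ preimages are heavy.

Let $h=\lfloor p_n/(2NM)\rfloor\ge p_n/(4NM)$. List the heavy preimages in increasing order and take those in positions $h,2h,\dots,Mh$. Their mutual distances are at least $h/p_n\ge1/(4NM)$. By Lemma \ref{interp} and \eqref{rec},
$$
G_{n-1}(x)\ge\frac{1}{\sqrt{2N}}\cdot\frac{(4NM)^{1-M}}{2M}=:c_0.\qedhere
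$$
\end{proof}

\subsection{\textit{The induction}}
For a nonempty finite set $A\subset\T$ put
$$
\gamma(A)=\inf_{n\ge0}\ \max_{x\in A}G_n(x).
$$

\begin{prop}\label{key}
If \textup{(ii)} holds, then $\gamma(A)>0$ for every nonempty finite $A\subset\T$.
\end{prop}

\begin{proof}
For $\#A\ge M$ this follows from Lemma \ref{interp}. We use downward induction on $\#A$, and so assume that $\gamma(B)>0$ for all finite $B$ with $\#B>\#A$. We may suppose that $0\notin A$, since otherwise $\gamma(A)=1$.

Fix $n\ge0$. Let $A_n=A$, and for $j>n$ let $A_j$ be the set of all $j$-successors of points of $A_{j-1}$. Every point has a successor, and different points have different successors. So $\#A_j\ge\#A_{j-1}$. If equality holds, then every point of $A_{j-1}$ has just one successor, and Lemma \ref{succ} gives
\begin{equation}\label{stall}
p_j=N_j,\qquad m_j(y)=1\ \text{ and }\ g_jy=0\quad\text{for all }y\in A_j .
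\end{equation}
This cannot happen for all $j>n$. Indeed, any $x\in A$ is an integer multiple of a point of $A_j$. We would have $p_j=N_j$ and $g_jx=0$, that is, $x\notin T_{p_j,\D_j}$, for all $j>n$, contrary to (ii).

Let $s>n$ be the first index with $\#A_s>\#A$. Then \eqref{stall} holds for $n<j<s$, so \eqref{rec} yields
\begin{equation}\label{noloss}
\max_AG_n\ge\max_{A_{s-1}}G_{s-1}.
\end{equation}
Also $1\le g_j\le Cp_j=CN_j\le CN$ for these $j$. Hence $A_{s-1}$ lies in the finite set
$$
F=A\cup\{y\in\T: gy=0\text{ for some integer }1\le g\le CN\},
$$
which does not depend on $n$.

If $p_s\ge2NM$, the right side of \eqref{noloss} is at least $c_0$ by Lemma \ref{large}. If $p_s<2NM$, then by \eqref{rec} it is at least
$$
\gamma(A_s)\,\min_{y\in A_s}|m_s(y)|.
$$
This number is positive by the induction hypothesis and the definition of a successor. It is determined by $(A_{s-1},p_s,\D_s)$, and
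$$
A_{s-1}\subset F,\qquad p_s<2NM,\qquad \D_s\subset\Z\cap[-2CNM,2CNM].
$$
So it takes only finitely many values as $n$ varies. The least of these values and $c_0$ is a positive lower bound for $\gamma(A)$.
\end{proof}

\subsection{\textit{Completion of the proof}}

\begin{proof}[Proof of the equivalences]
Condition (iii) fails exactly when
\begin{equation}\label{bad}
\text{there is $q\ge2$ such that $p_j=N_j$ and $q\mid g_j$ for all large $j$.}
\end{equation}

(ii) $\Leftrightarrow$ (iii). By Lemma \ref{succ}, (ii) fails exactly when some nonzero $x\in\T$ satisfies $p_j=N_j$ and $g_jx=0$ for all large $j$. This is \eqref{bad}: in one direction let $q$ be the order of $x$, and in the other let $x=1/q$.

(i) $\Rightarrow$ (iii). Under \eqref{bad}, Lemma \ref{zero} with $a=1+qk$, $k\in\Z$, gives $G_n(1/q)=0$ for all large $n$. So no subsequence is equi-positive.

(ii) $\Rightarrow$ (i). The function $\inf_{n\ge0}G_n$ is $K$-Lipschitz, and its value at $x$ is $\gamma(\{x\})$, which is positive by Proposition \ref{key}. It therefore has a positive minimum on $\T$. Thus the whole sequence $\{\nu_n\}$ is equi-positive.
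\end{proof}

It remains to construct the spectrum. This is the known argument of \cite{Str,DHL} and \cite[Theorem 3.2]{AFL}, in nearly the form given in \cite[Section 3.1]{LMW}. We include it for completeness.

\begin{proof}[Proof of spectrality]
Take $0<\varepsilon\le\frac12$ with $G_n>\varepsilon$ on $\T$ for all $n$. After a translation, $0\in L_n$. Put $\phi_n(\xi)=\prod_{j=1}^nm_j(\xi/P_j)$. This function has period $P_n$, and
$$
\widehat\mu(\xi)=\phi_n(\xi)\,\widehat{\nu_n}(\xi/P_n),\qquad \phi_n(\xi)\to\widehat\mu(\xi).
$$
Call a finite list $\Gamma$ of integers \emph{$n$-exact} if $\sum_{\lambda\in\Gamma}|\phi_n(\xi+\lambda)|^2=1$ for all $\xi\in\R$. Taking $\xi=-\lambda'$ shows that $\phi_n(\lambda-\lambda')=0$ for different entries $\lambda,\lambda'$; in particular no entry is repeated. Adding multiples of $P_n$ to the entries preserves $n$-exactness. The unitarity in the definition of a Hadamard triple gives $\sum_{\ell\in L_j}|m_j((\xi+\ell)/p_j)|^2\equiv1$. Hence, if $\Gamma$ is $n$-exact, then $\Gamma+P_nL_{n+1}$ is $(n+1)$-exact, and it contains $\Gamma$.

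Starting from $n_0=0$ and $\Lambda_0=\{0\}$, we build $n_k$-exact sets $\Lambda_k\supset\Lambda_{k-1}$ with
\begin{equation}\label{tail}
|\widehat{\nu_{n_k}}(\lambda/P_{n_k})|\ge\varepsilon\qquad(\lambda\in\Lambda_k).
\end{equation}
Choose $n_k>n_{k-1}$ so large that $K|\lambda|/P_{n_k}\le\frac12$ for $\lambda\in\Lambda_{k-1}$. These $\lambda$ satisfy \eqref{tail} by \eqref{deriv}. Enlarge $\Lambda_{k-1}$ to an $n_k$-exact set. Since $G_{n_k}>\varepsilon$, each new element can be moved by a multiple of $P_{n_k}$ so that it satisfies \eqref{tail}.

Let $\Lambda=\bigcup_k\Lambda_k\subset\Z$. Its nonzero differences are zeros of $\widehat\mu$, so the corresponding exponentials are orthonormal in $L^2(\mu)$. Fix $\xi\in\R$. Once $K|\xi|/P_{n_k}\le\varepsilon/2$, \eqref{deriv} and \eqref{tail} give
$$
\mathbf 1_{\Lambda_k}(\lambda)\,|\phi_{n_k}(\xi+\lambda)|^2\le4\varepsilon^{-2}|\widehat\mu(\xi+\lambda)|^2\qquad(\lambda\in\Lambda).
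$$
The right side is summable over $\Lambda$ by Bessel's inequality. The left side has sum $1$ and tends to $|\widehat\mu(\xi+\lambda)|^2$ for each $\lambda$. By dominated convergence, $\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2=1$. Thus every function $e^{-2\pi i\xi x}$ lies in the closed span of $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$. These functions span a dense subspace of $L^2(\mu)$ by the Stone--Weierstrass theorem, so $\Lambda$ is a spectrum.
\end{proof}

\section{\bf Singular Cantor-Moran measures and an example}\label{s5}

The application to singular measures in \cite[Theorem 2.2]{LLZ} also follows quickly.

\begin{cor}
Under \eqref{hyp}, $\mu$ is singular if $p_n>N_n$ for infinitely many $n$, and absolutely continuous otherwise. In particular, if $\mu$ is singularly continuous, it has a spectrum in $\Z$.
\end{cor}

\begin{proof}
The support of $\mu$ is covered by $N_1\cdots N_n$ intervals of length $4C/P_n$. If $p_j>N_j$ infinitely often, the total length tends to $0$, since $N_j/p_j\le N/(N+1)$ for those $j$. If instead $p_j=N_j$ for all $j>n$, then Lemma \ref{zero} with $q=1$ shows that $\nu_n$ projects to Lebesgue measure on $\T$. So $\nu_n$ is absolutely continuous, and so is $\mu$, a finite average of affine images of $\nu_n$. The last assertion now follows from Theorem \ref{main}.
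\end{proof}

The bound on $N_n$, which supplied the finiteness in Proposition \ref{key}, cannot be removed from the equivalence.

\begin{exam}
Let $p_n=4^n$, $L_n=\{0,\dots,p_n-1\}$ and $\D_n'=3L_n$. Form $\D_n$ from $\D_n'$ by replacing the digit $3$ with $3+p_n$. Both digit sets are complete residue systems modulo $p_n$, so both form Hadamard triples with $L_n$, and we can take $C=3$. Since $\gcd\D_n=1$, condition (iii) holds for $\{\D_n\}$. The two masks differ by at most $2\cdot4^{-n}$. Lemma \ref{zero}, which does not use the bound on $N_n$, applies to $\{\D_n'\}$ with $q=3$. Comparing the two infinite products gives $G_n(1/3)\le\sum_{j>n}2\cdot4^{-j}\to0$ for $\{\D_n\}$. Hence (i) fails.
\end{exam}

\end{document}
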